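\documentclass[11pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sym}{\mathbb{R}^{2\times2}_{\rm sym}}
\newcommand{\grs}{\nabla_{s}}
\newcommand{\IvK}{\mathcal{I}^{\theta}_{\rm vK}}
\newcommand{\IlvK}{\mathcal{I}_{\rm lvK}}
\newcommand{\IlKi}{\mathcal{I}_{\rm lKi}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\step}[1]{\par\medskip\noindent\underline{#1}\ }
\DeclareMathOperator*{\argmin}{argmin}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\begin{center}
{\LARGE Short proofs for the optimal shapes\\[1mm] of pre-strained multilayers}\\[0.5cm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
De Benito Delgado and Schmidt showed that a pre-strained von K\'arm\'an plate with small misfit parameter $\theta$ has a unique global minimiser, which lies on a $C^1$ branch starting from a spherical cap. We prove this in one page, by an orthogonal projection, the implicit function theorem at the identity map and the expansion of a square. The argument also shows that the branch is analytic, gives a formula for an admissible range of $\theta$ and applies to general multilayers. In addition we give direct proofs that minimisers of the linearised Kirchhoff energy are cylindrical and that von K\'arm\'an minimisers approach those of the linearised theories as $\theta\to0$ and $\theta\to\infty$. Neither the structure theory of developable surfaces nor $\Gamma$-convergence is used.
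\end{abstract}

\tableofcontents

\section{Introduction}

A plate glued together from layers of different natural size bends without being loaded. Heated bimetals and films grown on a substrate are familiar examples. The resulting shape depends on the size of the misfit relative to the thickness. A weak isotropic misfit produces a spherical cap, whereas a strong one rolls the plate into a cylinder, because a very thin sheet cannot afford the stretching that comes with Gau{\ss} curvature, see e.g.\ \cite{Freund}.

In Kirchhoff's nonlinear bending theory the optimality of cylinders was established by Schmidt \cite{Schmidt}. For weaker misfits, de Benito Delgado and Schmidt \cite{BS-hier}, building on \cite{FJM}, derived a family of von K\'arm\'an functionals $\IvK$, $\theta>0$, which connects a linearised von K\'arm\'an theory ($\theta\to0$) with a linearised Kirchhoff theory ($\theta\to\infty$). In \cite{BS} they determined the minimisers of the two linearised theories and proved convergence to them. For a prototypical functional they further showed that the global minimisers for small $\theta$ are unique and form a $C^1$ branch. The transition at intermediate $\theta$ has been explored numerically in \cite{BS,BST}.

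The main purpose of this note is a short proof of the theorem on the branch, Theorem~\ref{thm:branch} below. The proof in \cite{BS}, the only one we know of, works with the in-plane displacement $u$ and the deflection $v$ simultaneously. As the energy does not depend on $u$ at $\theta=0$, it first desingularises the Euler--Lagrange system and inverts its linearisation. It then introduces a shifted and rescaled functional, bounds its Hessian uniformly on a ball, and excludes distant competitors by a case distinction.

We minimise over $u$ first. This removes the degeneracy and leaves a functional
\[ J_\theta(v)=\|v-v_0\|^2+\theta\,\|K(v,v)\|^2 \]
on a Hilbert space, with $K$ bounded and bilinear. At a critical point $v$, expanding the squares gives
\[ J_\theta(v+\psi)-J_\theta(v)\ \ge\ \|\psi\|^2+2\theta\,\langle K(v,v),K(\psi,\psi)\rangle \]
for \emph{every} $\psi$. For small $\theta$ the first term on the right dominates, so a single inequality deals with nearby and distant competitors.

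Both ingredients have a history. Reducing the von K\'arm\'an equations to one equation with a cubic operator goes back to Berger \cite{Berger}, see also \cite[Chapter~5]{Ciarlet}, and the projection we use serves in \cite{BS} to find the starting point of the branch. The last term in the inequality is the `gap function' of Gao and Strang \cite{GS}, which Gao \cite{Gao} used in global optimality criteria for von K\'arm\'an plates. Related uniqueness criteria in three-dimensional elasticity can be found in \cite{GKLP,SS}. What we add is the observation that together these ideas replace the whole argument of \cite[Section~4]{BS}.

We also reprove the three theorems of \cite{BS} on the linearised and asymptotic regimes. The substantial one says that linearised Kirchhoff minimisers have constant Hessian. In \cite{BS} it is obtained by extending $v$ locally to an isometric immersion and invoking the fine structure of such maps \cite{Pakzad,Hornung}. Here it reduces to two elementary facts. A gradient cannot take exactly two values whose difference is invertible, as observed by Ball and James \cite{BJ}, and a holomorphic function of constant modulus is constant. The function in question is the linearised form of Hopf's quadratic differential \cite{Hopf}.

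\subsection*{Outline}

Section~\ref{sec:functionals} introduces the functionals. Section~\ref{sec:linearised} treats the linearised theories and the limits $\theta\to0$, $\theta\to\infty$. The main theorem is proved in Section~\ref{sec:branch}, which can be read directly after Section~\ref{sec:functionals}. Theorems~1--4 correspond to the theorems with the same numbers in the July 2019 arXiv version of \cite{BS}. No result of \cite{BS} or \cite{BS-hier} enters the proofs.

\section{The effective functionals}\label{sec:functionals}

\subsection{Plate theories for multilayers}

Let $\omega\subset\R^2$ be a bounded Lipschitz domain, with barycentre $0$ for convenience. The material is described by a misfit $\check B\in L^\infty((-\frac12,\frac12);\Sym)$ and by quadratic forms $Q_2(t,\cdot)$, measurable in $t$, with $c|G|^2\le Q_2(t,G)\le C|G|^2$ on $\Sym$ for some $c,C>0$. The symmetric bilinear form of a quadratic form $Q$ is written $Q[\cdot,\cdot]$. Put
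\[ \overline Q_2(E,F)=\int_{-1/2}^{1/2}Q_2\big(t,E+tF+\check B(t)\big)\dd t,
\qquad \overline Q{}_2^\star(F)=\min_{E\in\Sym}\overline Q_2(E,F). \]
For $u\in W^{1,2}(\omega;\R^2)$ and $v\in W^{2,2}(\omega)$ let $\grs u$ be the symmetric part of $\nabla u$ and
\[ e(u,v)=\grs u+\tfrac12\nabla v\otimes\nabla v. \]
The linearised Kirchhoff, von K\'arm\'an and linearised von K\'arm\'an energies are
\begin{align*}
\IlKi(v)&=\frac12\int_\omega\overline Q{}_2^\star(-\nabla^2v)\quad\text{if }\det\nabla^2v=0\text{ a.e., and $+\infty$ otherwise},\\
\IvK(u,v)&=\frac12\int_\omega\overline Q_2\big(\theta^{1/2}e(u,v),-\nabla^2v\big),\\
\IlvK(u,v)&=\frac12\int_\omega\overline Q_2(\grs u,-\nabla^2v).
\end{align*}

The strain $e(u,v)$ and the Hessian $\nabla^2v$ do not change if an infinitesimal rigid motion is added to $u$, or if $(u,v)$ is replaced by $(u-va-\frac12(a\cdot x)a,\ v+a\cdot x+b)$ with $a\in\R^2$, $b\in\R$. So it suffices to minimise $\IvK$ over $X=X_u\times X_v$, where
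\begin{align*}
X_u&=\Big\{u\in W^{1,2}(\omega;\R^2):\int_\omega u=0,\ \int_\omega(\nabla u-\nabla u^\top)=0\Big\},\\
X_v&=\Big\{v\in W^{2,2}(\omega):\int_\omega v=0,\ \int_\omega\nabla v=0\Big\}.
\end{align*}
By the inequalities of Korn and Poincar\'e, $\|\grs u\|_{L^2}$ and $\|\nabla^2v\|_{L^2}$ are equivalent to the Sobolev norms on $X_u$ and $X_v$. The embedding $W^{2,2}(\omega)\hookrightarrow W^{1,4}(\omega)$ is compact, and in particular
\begin{equation}\label{eq:sobolev}
\|\nabla v\otimes\nabla\psi\|_{L^2}\le C\|v\|_{W^{2,2}}\|\psi\|_{W^{2,2}}.
\end{equation}

\medskip\noindent{\it Example.}
If $Q_2$ does not depend on $t$ and $\check B(t)=tI$, one obtains the prototypical functional
\begin{equation}\label{eq:proto}
\IvK(u,v)=\frac\theta2\int_\omega Q_2\big(e(u,v)\big)+\frac1{24}\int_\omega Q_2(\nabla^2v-I).
\end{equation}

\subsection{Normal form of the energy density}

The function $(E,F)\mapsto\overline Q_2(E,-F)$ is a quadratic polynomial whose leading part satisfies $\int Q_2(t,E-tF)\dd t\ge c(|E|^2+\frac1{12}|F|^2)$. It therefore takes its minimum $\gamma$ at a unique point $(E_0,F_0)$.\footnote{Thus $F_0$ is the preferred value of $\nabla^2v$. The constants are parametrised differently in \cite{BS}.} Completing the square in $E$ gives
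\begin{equation}\label{eq:normal}
\overline Q_2(E,-F)=\gamma+Q^0\big(E-E_0-\Lambda(F-F_0)\big)+Q^*(F-F_0)
\end{equation}
with $\Lambda$ linear and $Q^0,Q^*$ positive definite. Explicitly, if $M(t)$ is the symmetric operator representing $Q_2(t,\cdot)$ and $M_k=\int t^kM(t)\dd t$, then $\Lambda=M_0^{-1}M_1$, and $Q^0$, $Q^*$ are represented by $M_0$ and $M_2-M_1M_0^{-1}M_1$. From \eqref{eq:normal} we get $\overline Q{}_2^\star(-F)=\gamma+Q^*(F-F_0)$ and
\begin{equation}\label{eq:normal-vK}
2\,\IvK(u,v)=\gamma|\omega|+\int_\omega Q^0\big(R^\theta(u,v)\big)+\int_\omega Q^*(\nabla^2v-F_0),
\end{equation}
where $R^\theta(u,v)=\theta^{1/2}e(u,v)-E_0-\Lambda(\nabla^2v-F_0)$.

\section{Optimal shapes in the linearised and asymptotic regimes}\label{sec:linearised}

Define $(u_*,v_*)\in X$ by $\grs u_*=E_0$ and $\nabla^2v_*=F_0$, so that $u_*(x)=E_0x$ and $v_*(x)=\frac12x^\top F_0x$ up to a constant. Let $m$ be the minimum of $Q^*(F-F_0)$ over the closed cone $\{F\in\Sym:\det F=0\}$, and let $\mathcal N$ be the set where it is attained.

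\begin{theorem}\label{thm:lvK}
The minimisers of $\IlvK$ are obtained from $(u_*,v_*)$ by adding an infinitesimal rigid motion to $u_*$ and an affine function to $v_*$.
\end{theorem}

\begin{theorem}\label{thm:lKi}
The minimisers of $\IlKi$ are, up to affine functions, precisely the functions $v(x)=\frac12x^\top Fx$ with $F\in\mathcal N$.
\end{theorem}

\begin{theorem}\label{thm:limits}
Let $(u^\theta,v^\theta)\in X$ minimise $\IvK$.
\begin{itemize}
\item[a)] For $\theta\le1$ we have $\|\theta^{1/2}u^\theta-u_*\|_{W^{1,2}}+\|v^\theta-v_*\|_{W^{2,2}}\le C\theta^{1/2}$.
\item[b)] Every sequence $\theta\to\infty$ has a subsequence along which $v^\theta$ converges strongly in $W^{2,2}(\omega)$ to one of the functions in Theorem~\ref{thm:lKi}.
\end{itemize}
\end{theorem}

In \cite{BS} both limits are stated in the weak sense.

\begin{proof}[Proof of Theorem \ref{thm:lvK}]
By \eqref{eq:normal}, $\IlvK(u,v)\ge\frac12\gamma|\omega|$, with equality if and only if $\grs u=E_0$ and $\nabla^2v=F_0$ a.e.
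\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lKi}]
We have $\IlKi(v)\ge\frac12(\gamma+m)|\omega|$, with equality if and only if $\nabla^2v\in\mathcal N$ a.e. The listed functions achieve this. It remains to see that $\nabla^2v\in\mathcal N$ a.e.\ forces $\nabla^2v$ to be constant. If $F_0=0$ then $\mathcal N=\{0\}$, so assume $F_0\ne0$.

Define $A\in\Sym\setminus\{0\}$ by $A:F=Q^*[F,F_0]$ for all $F$, and put $a(\xi)=\xi^\top A\xi$ and $q(\xi)=Q^*(\xi\otimes\xi)$. The singular symmetric matrices are the matrices $t\,\xi\otimes\xi$ with $t\in\R$, $\xi\ne0$, and
\[ Q^*(t\,\xi\otimes\xi-F_0)=q(\xi)t^2-2a(\xi)t+Q^*(F_0) \]
is minimal exactly for $t=a(\xi)/q(\xi)$, with value $Q^*(F_0)-a(\xi)^2/q(\xi)$. Let $\kappa>0$ be the maximum of $a^2/q$ on $\R^2\setminus\{0\}$. Then $p=\kappa q-a^2$ is a non-negative quartic form in two variables, and
\[ \mathcal N=\Big\{\frac{a(\xi)}{q(\xi)}\,\xi\otimes\xi:\ \xi\ne0,\ p(\xi)=0\Big\}\subset\{F:A:F=\kappa\}. \]

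\smallskip\noindent\emph{Case 1: $p\not\equiv0$.} As $p\ge0$, each line on which $p$ vanishes corresponds to a repeated linear factor, so there are at most two such lines. Hence either $\mathcal N$ is a single point and we are done, or $\mathcal N=\{F,G\}$ with non-zero multiples $F$, $G$ of $\xi\otimes\xi$, $\eta\otimes\eta$ for linearly independent $\xi,\eta$. Then $F-G$ is invertible and $\nabla^2v=G+\chi(F-G)$ for an indicator function $\chi$. The rows of $\nabla^2v$ are curl-free, so $(F-G)(\partial_2\chi,-\partial_1\chi)^\top=0$ in distributions. Thus $\chi$ is constant.

\smallskip\noindent\emph{Case 2: $p\equiv0$.} Now $a^2=\kappa q>0$ away from $0$, so $A=\pm S^2$ with $S$ symmetric and positive definite. On $S^{-1}\omega$ the function $w(y)=v(Sy)$ has Hessian $S(\nabla^2v)S$, whence $\Delta w=\pm\kappa$ and $\det\nabla^2w=0$. With $z=y_1+\mathrm iy_2$ consider
\[ g=4\partial_z^2w=\partial_{11}w-\partial_{22}w-2\mathrm i\,\partial_{12}w\in L^2. \]
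In distributions $\partial_{\bar z}g=\partial_z\Delta w=0$, so $g$ is holomorphic by Weyl's lemma. Since $|g|^2=(\Delta w)^2-4\det\nabla^2w=\kappa^2$, it is constant. As $g$ and $\Delta w$ determine $\nabla^2w$, the claim follows.
\end{proof}

The alternative behind the two cases, that $\mathcal N$ consists of at most two points or is an ellipse, was noted in \cite[Remark~2]{BS}.

\begin{proof}[Proof of Theorem \ref{thm:limits}]
Write $R^\theta=R^\theta(u^\theta,v^\theta)$.

a) Comparison with $(\theta^{-1/2}u_*,v_*)$ in \eqref{eq:normal-vK} gives $\|R^\theta\|_{L^2}+\|\nabla^2v^\theta-F_0\|_{L^2}\le C\theta^{1/2}$. This is the estimate for $v^\theta$. The one for $u^\theta$ follows from \eqref{eq:sobolev} and
\[ \grs(\theta^{1/2}u^\theta-u_*)=R^\theta+\Lambda(\nabla^2v^\theta-F_0)-\tfrac12\theta^{1/2}\nabla v^\theta\otimes\nabla v^\theta. \]

b) Choose $F=t\,\xi\otimes\xi\in\mathcal N$. The pair
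\[ \bar u=-\tfrac{t^2}6(\xi\cdot x)^3\xi+\theta^{-1/2}\big(E_0+\Lambda(F-F_0)\big)x,\qquad\bar v=\tfrac t2(\xi\cdot x)^2 \]
has $R^\theta(\bar u,\bar v)=0$. Therefore
\[ \int_\omega Q^0(R^\theta)+\int_\omega Q^*(\nabla^2v^\theta-F_0)\le m|\omega|. \]
Hence $v^\theta$ is bounded in $W^{2,2}$ and $e(u^\theta,v^\theta)\to0$ in $L^2$. Along a subsequence $v^\theta\to v$ weakly in $W^{2,2}$ and strongly in $W^{1,4}$. The operator $\curl\curl E=\partial_{22}E_{11}+\partial_{11}E_{22}-2\partial_{12}E_{12}$ annihilates symmetrised gradients and maps $\frac12\nabla v\otimes\nabla v$ to $-\det\nabla^2v$. (Compute for smooth $v$ and approximate.) So, in distributions,
\[ -\det\nabla^2v=\lim\curl\curl\big(\tfrac12\nabla v^\theta\otimes\nabla v^\theta\big)=\lim\curl\curl e(u^\theta,v^\theta)=0. \]
The definition of $m$ and weak lower semicontinuity now give
\[ m|\omega|\le\int_\omega Q^*(\nabla^2v-F_0)\le\liminf\int_\omega Q^*(\nabla^2v^\theta-F_0), \]
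and each integral on the right is at most $m|\omega|$. Thus $v$ minimises $\IlKi$. Moreover, the Hilbert norms $(\int_\omega Q^*(\nabla^2v^\theta-F_0))^{1/2}$ converge to the norm of the weak limit, so the convergence is strong.
\end{proof}

\section{\texorpdfstring{The branch of minimisers for small $\theta$}{The branch of minimisers for small theta}}\label{sec:branch}

Let $\IvK$ be the functional \eqref{eq:proto} and let $v_0\in X_v$ be the spherical cap, $v_0(x)=\frac12|x|^2-c_0$ with $c_0$ the mean of $\frac12|x|^2$ over $\omega$.

\begin{theorem}\label{thm:branch}
There are $\varepsilon>0$, $u_0\in X_u$ and a real analytic map $\phi:[0,\varepsilon)\to X$ with $\phi(0)=(u_0,v_0)$ such that for $0<\theta<\varepsilon$
\[ w\in\argmin_X\IvK\quad\iff\quad w=\phi(\theta). \]
These properties determine $\phi$ and $u_0$ uniquely.
\end{theorem}

\begin{remark}
The statement in \cite{BS} has $\phi\in C^1$ and lists $\theta=0$ in the equivalence. At that value only the implication `$\Leftarrow$' can hold, since $\argmin_X\mathcal I^0_{\rm vK}=X_u\times\{v_0\}$, as is also pointed out there. The point $u_0$ is singled out by continuity of $\phi$.
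\end{remark}

We use the implicit function theorem in the following form, see \cite[\S15]{Deimling}. Let $H$ be a Banach space and $f:H\times\R\to H$ a continuous polynomial map. If $f(v_1,\theta_1)=0$ and $D_vf(v_1,\theta_1)$ is invertible, then near $\theta_1$ there is a real analytic curve $\theta\mapsto v_\theta$ with $v_{\theta_1}=v_1$ and $f(v_\theta,\theta)=0$.

\subsection{Existence and global minimality}

\begin{proof}[Proof of Theorem \ref{thm:branch}]
We regard $H=X_v$ and $Y=L^2(\omega;\Sym)$ as Hilbert spaces with the scalar products
\[ (v,\psi)=\frac1{12}\int_\omega Q_2[\nabla^2v,\nabla^2\psi],\qquad\langle F,G\rangle=\int_\omega Q_2[F,G], \]
and denote both norms by $\|\cdot\|$.

\step{Step 1: Elimination of $u$.}
By Korn's inequality $\grs$ maps $X_u$ isomorphically onto a closed subspace of $Y$. In view of \eqref{eq:sobolev}, the orthogonal decomposition
\[ \tfrac12(\nabla v\otimes\nabla\psi)_{\rm sym}=K(v,\psi)-\grs U(v,\psi),\qquad K(v,\psi)\perp\grs X_u, \]
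defines bounded symmetric bilinear maps $K:H\times H\to Y$ and $U:H\times H\to X_u$. Since $e(u,v)=\grs(u-U(v,v))+K(v,v)$ and $\nabla^2v_0=I$, Pythagoras' theorem gives
\begin{equation}\label{eq:split}
\begin{gathered}
2\,\IvK(u,v)=\theta\,\big\|\grs\big(u-U(v,v)\big)\big\|^2+J_\theta(v),\\
J_\theta(v)=\|v-v_0\|^2+\theta\,\|K(v,v)\|^2.
\end{gathered}
\end{equation}
So for $\theta>0$ the minimisers of $\IvK$ are exactly the pairs $(U(v,v),v)$ in which $v$ minimises $J_\theta$.

\step{Step 2: The branch.}
A point $v$ is critical for $J_\theta$ if and only if
\begin{equation}\label{eq:EL}
(v-v_0,\psi)+2\theta\,\langle K(v,v),K(v,\psi)\rangle=0\qquad\text{for all }\psi\in H.
\end{equation}
By Riesz' theorem this reads $v-v_0+\theta N(v)=0$ with a continuous cubic polynomial $N:H\to H$. At $(v,\theta)=(v_0,0)$ the left-hand side vanishes and its $v$-derivative is the identity. Hence near $\theta=0$ there is an analytic curve $\theta\mapsto v_\theta$ of solutions passing through $v_0$. Set
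\[ \phi(\theta)=\big(U(v_\theta,v_\theta),v_\theta\big),\qquad u_0=U(v_0,v_0). \]

\step{Step 3: Comparison with an arbitrary competitor.}
Let $\theta\ge0$, let $v$ solve \eqref{eq:EL} and let $\psi\in H$. Put
\[ \delta=K(v+\psi,v+\psi)-K(v,v)=2K(v,\psi)+K(\psi,\psi) \]
and $\beta=\sup\{\|K(h,h)\|:\|h\|\le1\}$. Expanding both squares in $J_\theta$ and cancelling the terms linear in $\psi$ by \eqref{eq:EL}, we find
\begin{align}
J_\theta(v+\psi)-J_\theta(v)
&=2(v-v_0,\psi)+\|\psi\|^2+2\theta\,\langle K(v,v),\delta\rangle+\theta\|\delta\|^2\nonumber\\
&=\|\psi\|^2+2\theta\,\langle K(v,v),K(\psi,\psi)\rangle+\theta\|\delta\|^2\nonumber\\
&\ge\big(1-2\theta\beta\,\|K(v,v)\|\big)\,\|\psi\|^2.\label{eq:key}
\end{align}
For $v=v_\theta$ the bracket tends to $1$ as $\theta\to0$, so it is positive on some interval $[0,\varepsilon)$. There $v_\theta$ is the only global minimiser of $J_\theta$. By Step~1, $\phi(\theta)$ is the only global minimiser of $\IvK$ for $0<\theta<\varepsilon$. This determines $\phi$ on $(0,\varepsilon)$, and $\phi(0)$ by continuity.
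\end{proof}

\subsection{Range of validity and general multilayers}

The proof of Theorem~\ref{thm:branch} is complete. We close with two further consequences of the same computation. The first makes $\varepsilon$ explicit. Note that $\beta>0$, because $\frac12\nabla v_0\otimes\nabla v_0=\frac12x\otimes x$ is not a symmetrised gradient.

\begin{proposition}
Theorem~\ref{thm:branch} holds with $\varepsilon=2/(\beta\|v_0\|)^2$, and for $0<\theta<\varepsilon$ the functional $\IvK$ has no critical point in $X$ other than $\phi(\theta)$.
\end{proposition}

\begin{proof}
Let $0\le\theta<\varepsilon$. If $v$ solves \eqref{eq:EL}, the choice $\psi=v$ gives
\[ 2\theta\|K(v,v)\|^2=(v_0-v,v)\le\tfrac14\|v_0\|^2, \]
so the bracket in \eqref{eq:key} is at least $1-\sqrt{\theta/\varepsilon}>0$. Every critical point of $J_\theta$ is therefore its only global minimiser and has a coercive Hessian. A minimiser exists because $J_\theta$ is coercive and weakly lower semicontinuous, by the compact embedding into $W^{1,4}$. The implicit function theorem applies at each $\theta$ and shows that this unique critical point depends analytically on $\theta$. Finally, by \eqref{eq:split}, the critical points of $\IvK$ for $\theta>0$ are the pairs $(U(v,v),v)$ with $v$ critical for $J_\theta$.
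\end{proof}

The second consequence concerns the full multilayer model, which \cite[Section~4]{BS} leaves for future work.

\begin{proposition}
For arbitrary $Q_2(t,\cdot)$ and $\check B$ as in Section~\ref{sec:functionals} and all sufficiently small $\theta>0$, the functional $\IvK$ has exactly one minimiser $(u^\theta,v^\theta)$ in $X$. The pair $(\theta^{1/2}u^\theta,v^\theta)$ extends to an analytic function of $\tau=\theta^{1/2}$ near $0$, with value $(u_*,v_*)$ at $\tau=0$.
\end{proposition}

\begin{proof}
Replace $\frac1{12}Q_2$ by $Q^*$ in the scalar product of $H$ and $Q_2$ by $Q^0$ in that of $Y$, and define $K$, $U$, $\beta$ as before. Decompose also $\Lambda\nabla^2\psi=T\psi+\grs V\psi$ with $T\psi\perp\grs X_u$, where $T:H\to Y$ and $V:H\to X_u$ are bounded and linear. Then \eqref{eq:normal-vK} becomes
\[ 2\,\IvK(u,v)=\gamma|\omega|+\big\|\grs\big(\tau u-u_*-V(v-v_*)-\tau U(v,v)\big)\big\|^2+\tilde J_\tau(v), \]
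where
\[ \tilde J_\tau(v)=\|v-v_*\|^2+\|\sigma_\tau(v)\|^2,\qquad\sigma_\tau(v)=\tau K(v,v)-T(v-v_*). \]
For $\tau>0$ and given $v$, the middle term vanishes for exactly one $u\in X_u$. The point $v_*$ is critical for $\tilde J_0$, with invertible Hessian $2(\mathrm{id}+T^*T)$, so it continues to an analytic curve of critical points $v_\tau$ of $\tilde J_\tau$. The increment $\sigma_\tau(v_\tau+\psi)-\sigma_\tau(v_\tau)$ is the sum of a term linear in $\psi$ and $\tau K(\psi,\psi)$. The expansion of Step~3 thus yields
\[ \tilde J_\tau(v_\tau+\psi)-\tilde J_\tau(v_\tau)\ge\big(1-2\tau\beta\,\|\sigma_\tau(v_\tau)\|\big)\|\psi\|^2, \]
and the bracket is positive for small $\tau>0$. Hence the only minimiser is given by $v^\theta=v_\tau$ and $\tau u^\theta=u_*+V(v_\tau-v_*)+\tau U(v_\tau,v_\tau)$.
\end{proof}

\end{document}
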